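# Exact asymptotics of the best approximation by finite Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Wu and Yang determined, within constant factors and for a restricted range of parameters, how many components are needed to approximate Gaussian location mixtures with compactly supported or sub-Weibull mixing distributions. We determine this number up to a factor $1+o(1)$ and rounding, uniformly over all values of the scale parameter. The result holds for total variation and for the Hellinger, Kullback–Leibler and $\chi^2$ divergences. The answer is given by an obstacle problem in the complex plane. For compact support and total variation we solve this problem in terms of complete elliptic integrals.

## 1 Introduction

Let $\phi$ be the standard normal density, and write $f_P=P*\phi$. For a family $\mathcal P$ of distributions on $\mathbb R$ and a loss $d$, let $m^\star(\epsilon,\mathcal P,d)$ be the least $m$ such that every $P\in\mathcal P$ admits a distribution $Q$ with at most $m$ atoms and $d(f_Q,f_P)\le\epsilon$. This quantity controls the metric entropy of Gaussian mixtures [GV01, Zh09] and is related to constellation design for Gaussian channels [WV10].

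Following Ma, Wu and Yang [MWY], we study the sub-Weibull families
$$\mathcal P_\alpha(\beta)=\Big\{P:\int e^{|x/\beta|^\alpha}dP\le2\Big\}.$$
We allow $\alpha=\infty$, with $1/\infty=0$ and with $|x|^\infty$ equal to $0$ on $[-1,1]$ and to $\infty$ elsewhere. Then $\mathcal P_\infty(M)$ is the family of all distributions on $[-M,M]$.

### 1.1 Main results

Let $d\in\{\mathrm{TV},H^2,\mathrm{KL},\chi^2\}$. Put $q=1$ for $\mathrm{TV}$ and $q=2$ for the other three losses, and define
$$L=\frac1q\log\frac1\epsilon,\qquad r=\beta L^{\frac1\alpha-\frac12}.$$

**Theorem 1.** *Fix $\alpha\in(0,\infty]$, and let $\Psi=\Psi_{\alpha,q}$ be the function defined in (6) below. As $\epsilon\to0$, uniformly over all $\beta>0$,*
$$(1-o(1))\,L\,\Psi(r)\le m^\star(\epsilon,\mathcal P_\alpha(\beta),d)\le(1+o(1))\,L\,\Psi(r)+1 .$$
*The function $\Psi$ is positive, continuous and nondecreasing. Moreover,*
$$\Psi(r)\sim\frac1{2\log(1/r)}\quad(r\to0),\qquad \Psi(r)\sim c_{\alpha,q}\,r\quad(r\to\infty),$$
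*where $c_{\alpha,q}=\frac{\sqrt2}{\pi}\,q^{1/\alpha}\int_0^1\sqrt{1-t^\alpha}\,dt$.*

In particular, $H^2$, $\mathrm{KL}$ and $\chi^2$ require asymptotically the same number of components. Some special cases are listed below.

| Family | $m^\star$ is asymptotic to |
|---|---|
| support $[-M,M]$, $M$ fixed | $L/\log L$ |
| support $[-M,M]$, $M/\sqrt L\to\infty$ at any speed | $M\sqrt{2L}/\pi$ |
| $2<\alpha<\infty$, $\beta$ fixed | $\frac{\alpha}{\alpha-2}\,L/\log L$ |
| $\alpha=2$, $\beta$ fixed | $\Psi_{2,q}(\beta)\,L$ |
| $\alpha<2$, $\beta$ fixed | $c_{\alpha,q}\,\beta L^{1/2+1/\alpha}$ |

For total variation and the two principal families, the whole function $\Psi$ is explicit. Let $K,E$ be the complete elliptic integrals of modulus $k\in(0,1)$, let $K'=K(\sqrt{1-k^2})$, and set
$$X(k)=\frac14\Big(\frac{k^2K^2}{(K-E)^2}-1\Big),\qquad Y(k)=\frac{\pi K'}{K}X(k)-\frac{\pi^2}{8K(K-E)} .$$

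**Theorem 2.** *The function $Y$ maps $(0,1)$ onto $(0,\infty)$, and*
$$\Psi_{\infty,1}\big(Y(k)^{-1/2}\big)=\frac{X(k)}{Y(k)},\qquad \Psi_{2,1}(r)=\frac1{2\operatorname{arsinh}(\sqrt2/r)} .$$

Thus, on $[-M,M]$ with $M\to\infty$, reaching total variation $e^{-Y(k)M^2}$ takes $(X(k)+o(1))M^2$ components. In the remaining cases we have the variational formula (6) and the two limits in Theorem 1, but no closed form.

Theorem 1 also settles the order of $m^\star$ for the general losses considered in [MWY].

**Corollary 3.** *Suppose $c\,\mathrm{TV}^2\le d\le c'\chi^2$. For all $\epsilon\le\epsilon_0$ and all $\beta>0$,*
$$m^\star(\epsilon,\mathcal P_\alpha(\beta),d)\asymp\frac{\log\frac1\epsilon}{\log\big(1+\beta^{-1}(\log\frac1\epsilon)^{\frac12-\frac1\alpha}\big)}\vee1,$$
*where $\epsilon_0$ and the implied constants depend only on $\alpha,c,c'$.*

The proofs rest on the fact that a smoothed test function $g*\phi$ is entire, with controlled growth. A quadrature with $m$ atoms can force about $2m$ zeros on the test function that measures its error. Conversely, a nonnegative test function with $m$ double zeros can vanish at all the atoms of a given approximation. On the logarithmic scale, both arguments lead to the same extremal subharmonic function.

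### 1.2 Comparison with previous results

The closest results are Theorems 1 and 2 of [MWY]. We improve them in three ways.

- **Leading constant.** Those theorems hold up to constant factors. For instance, when $M\ll m\ll M^2$, the upper bound in [MWY] is $\chi^2\le e^{-cm^2/M^2}$ with $c<0.005$. Theorem 1 shows that the optimal constant is $\pi^2$.
- **Scale parameter.** Both theorems assume $\beta\le\epsilon^{-c_1}$ with $c_1<1/2$, where $\beta=M$ for compact support. We remove this hypothesis.
- **Light tails.** The sub-Weibull bounds in [MWY] do not match when $r\to0$. For fixed $\beta$ and $2<\alpha<\infty$ they are of order $L^{1/2+1/\alpha}$ and $L/\log L$. We show that the upper bound has the correct order.

Barletta and Dytso [BD26] apply the upper bound of [MWY] to nearly capacity-achieving inputs. Their bounds also leave the constants open.

### 1.3 Related work

Local moment matching appears in [Zh09, MWY]. Testing against a square that vanishes at the atoms is the mechanism behind the rank argument of [MWY]. Our quadrature lemma adapts the Markov–Krein theory of Chebyshev systems [KS66]. Darrow [Da26] uses such quadratures and nonnegative tests to obtain sharp rates in a different problem: uniform approximation of piecewise analytic functions by signed sums of Gaussians with free widths.

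Potential theory is a classical route to exact approximation exponents [GR89, ST97, BN19]. We borrow weighted Fekete points from [ST97], and the combination of envelopes with Hörmander's estimate from Bergman kernel asymptotics [Be09]. The free boundaries in Theorem 2 bound quadrature domains in the sense of [Sa82].

### 1.4 Organization

Section 2 introduces the obstacle problem. Sections 3 and 4 prove the upper and lower bounds. Section 5 treats mixing distributions under a moment constraint. Appendices A and B complete the proofs of the main results.

### 1.5 Notations

We write $z=x+iy$, $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$ and $\phi_n(t)=\sqrt{n/2\pi}\,e^{-nt^2/2}$. Limits are taken along sequences $(\epsilon,\beta)$ with $\epsilon\to0$. Such a sequence is *narrow* if $r\to0$, *critical* if $r\to r_0\in(0,\infty)$, and *wide* if $r\to\infty$. Constants $c,C$ may depend on fixed auxiliary parameters, but not on the position in the sequence.

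## 2 Preliminaries

### 2.1 Standard facts

The four losses are jointly convex and invariant under dilations. They satisfy $\mathrm{TV}\le H$ and $H^2\le\mathrm{KL}\le\chi^2$. Hence upper bounds are needed only for $\mathrm{TV}$ and $\chi^2$, and lower bounds only for $\mathrm{TV}$ and $H^2$. With $D=\sqrt{f_P}-\sqrt{f_Q}$ we have $f_P-f_Q=D(2\sqrt{f_P}-D)$, so
$$\Big|\int g\,(f_P-f_Q)\Big|\le 2H\|g\|_{L^2(f_P)}+H^2\|g\|_\infty.\tag{1}$$

We use two bounds from [MWY, Lemmas 1 and 2]. If $P$ is supported on $[-M,M]$ and $m>2M^2$, its $m$-point Gauss quadrature $Q$ satisfies
$$\chi^2(f_Q\|f_P)\le4e^{M^2/2}(2eM^2/m)^{2m}.\tag{2}$$
If $P_B$ is $P$ conditioned on a set $B$ with $P(B)\ge1/2$, then
$$d(f_Q,f_P)\le4\big(d(f_Q,f_{P_B})+P(B^c)\big)\tag{3}$$
for $d=\chi^2$. For $d=\mathrm{TV}$, (3) is the triangle inequality.

Suppose $F$ is entire and $|F(z)|\le Ce^{cy^2/2}$ with $c<n$. Then
$$g(t)=\int F(t+iy)\,\phi_n(y)\,dy\quad\text{satisfies}\quad g*\phi_n=F\ \text{ on }\mathbb R.\tag{4}$$
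Indeed, $g*\phi_n(\theta)$ is the mean of $F$ under a rotation-invariant Gaussian centered at $\theta$.

Besides basic potential theory [Ra95], we need three classical results.

**(F1)** [PS76, Part V]. If $\varphi\not\equiv0$ is continuous on a compact interval and has at most $D$ sign changes, then $\theta\mapsto\int e^{t\theta}\varphi(t)dt$ has at most $D$ real zeros.

**(F2)** [Hö83, Theorem 4.1.9]. Let $v_j$ be subharmonic on $\mathbb C$ and locally uniformly bounded above. Either $v_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $v$. Along that subsequence, $\limsup\max_B(v_j-f)\le\max_B(v-f)$ for every compact $B$ and continuous $f$.

**(F3)** [Hö90, Theorem 4.4.2]. If $\varphi$ is subharmonic on $\mathbb C$ and $\int|f|^2e^{-\varphi}<\infty$, then $\bar\partial v=f$ has a solution with $\int|v|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|f|^2e^{-\varphi}$.

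### 2.2 The obstacle problem

Fix $\alpha,q,r$. Let $V_0(x)=|x/r|^\alpha$, and let $I$ be the compact interval $\{V_0\le3\}$. For $q=1$, the only *profile* is $V=V_0$ on $I$. For $q=2$, a profile is any continuous function $V$ on $I$ with $V\ge V_0$ and $\min V=0$. Given a profile, define
$$V^\sharp(t)=\min_{\theta\in I}\Big\{V(\theta)+\tfrac12(t-\theta)^2\Big\},\qquad A(t)=(q-1)\min\{\tfrac12V^\sharp(t),1\},$$
$$W(x)=\max_{t\in\mathbb R}\Big\{A(t)-\tfrac12(x-t)^2\Big\},\qquad \psi(z)=\tfrac12y^2+W(x).$$
For total variation, simply $\psi=y^2/2$. Call $v$ *admissible* if it is subharmonic on $\mathbb C$ and
$$v\le\psi\ \text{ on }\mathbb C,\qquad v\le V-1\ \text{ on }I.\tag{5}$$
Let $u$ be the supremum of all admissible functions. Put
$$\Omega=\{u<\psi\},\qquad S=\{x\in I:u(x)=V(x)-1\},\qquad \mu=\tfrac1{2\pi}\Delta u\big|_\Omega .$$
Finally, define
$$N(V)=\tfrac12\mu(\mathbb C),\qquad \Psi_{\alpha,q}(r)=\sup_{\text{profiles }V}N(V).\tag{6}$$

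**Lemma 4.**

(a) *We have $0\le W\le1$, and $W\le V$ on $I$. The function $W$ is Lipschitz and $C^1$, and $\psi$ is subharmonic. For every $t$ there is $x$ with $|x-t|\le\sqrt2$ and $W(x)+\frac12(x-t)^2=A(t)$.*

(b) *The function $u$ is admissible and continuous, and $\psi-1\le u\le\psi$. It is harmonic on $\Omega\setminus S$, so $\mu$ is a finite measure carried by $S\cap\Omega$.*

*Proof.* (a) The bounds follow from $0\le A\le1$ and from $A(t)\le\frac12V(x)+\frac14(t-x)^2$ for $x\in I$. The function $t^2/4-A(t)$ is a supremum of convex functions, so $B(t)=t^2/2-A(t)$ is strictly convex. Its Legendre transform is $W(x)+x^2/2$, which is therefore convex and $C^1$. This gives $\Delta\psi\ge0$.

The maximizer $t$ in the definition of $W(x)$ satisfies $|t-x|\le\sqrt2$, so $|W'|\le\sqrt2$. For the last claim, take $x$ to be a subgradient of $B$ at $t$.

(b) By (a), $\psi-1$ is admissible. The upper semicontinuous regularization $u^*$ is subharmonic and at most $\psi$. Take an open disc containing $I$. The Dirichlet problem in the disc minus $I$, with data $\psi$ on the circle and $V-1$ on $I$, has a continuous solution. This solution dominates every admissible function, and hence also $u^*$. So $u^*$ is admissible and $u=u^*$.

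Radial mollifications $u_\delta$ decrease to $u$ as $\delta\downarrow0$. They satisfy $u_\delta\le\psi+o(1)$ uniformly. By Dini's theorem they also satisfy $u_\delta\le V-1+o(1)$ uniformly on $I$. Thus $u_\delta-o(1)\le u\le u_\delta$, and $u$ is continuous.

Finally, the Poisson modification of $u$ on a sufficiently small disc about a point of $\Omega\setminus S$ is admissible, so it equals $u$. ∎

**Lemma 5.** *Every profile satisfies $N(V)\le|I|/(\sqrt2\pi)+C$, with $C$ absolute.*

*Proof.* Choose a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $I$, with $\int\chi\le|I|+2$ and $\int|\chi''|\le C$. Let $\xi=\chi(x)(\sqrt2-|y|)_+$. Then
$$\Delta\xi=\chi''(x)(\sqrt2-|y|)_++\chi(x)\,(\delta_{\sqrt2}+\delta_{-\sqrt2}-2\delta_0)(y).$$
Write $u=y^2/2+W-w$ with $0\le w\le1$. Since $W$ depends only on $x$,
$$4\sqrt2\pi N(V)\le\int\xi\,\Delta u=\int\xi+\int(W-w)\Delta\xi\le2\int\chi+2\int\chi+C.\qquad∎$$

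### 2.3 Rescaling in the critical regime

Suppose $r\to r_0\in(0,\infty)$, and take the objects of Section 2.2 with parameter $r_0$. Dilate the line by the factor $r_0/(\beta L^{1/\alpha})$. The family and the mixture density become
$$\mathcal C=\Big\{P:\int e^{LV_0}dP\le2\Big\},\qquad f_P=P*\phi_n,\qquad n=L(r/r_0)^2\sim L.$$
We use this normalization in Sections 3.1 and 4.1. For any positive measure $P$ on $I$, the definition of $V^\sharp$ gives
$$f_P(t)\le\sqrt n\,e^{-nV^\sharp(t)}\int e^{nV}dP.\tag{7}$$

## 3 Achievability via generalized quadrature

### 3.1 The critical regime

The first lemma shows that slightly more than $2nN(V)$ well-placed zeros force an entire function to be small on $I$.

**Lemma 6.** *Fix a profile $V$ and $\kappa>0$. For each $n$, let $t_1,\dots,t_D\in I$ be distinct points such that $\frac1n\sum\delta_{t_j}\to\mu+\kappa\,dx|_I$ weakly. Then there is $\eta\in(0,1)$ such that, for large $n$, every entire $F$ with $|F|\le e^{n\psi}$ and $F(t_1)=\dots=F(t_D)=0$ satisfies*
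$$|F|\le e^{n(V-1-\eta)}\quad\text{on }I.$$

*Proof.* Suppose not. Applying (F2) to the functions $\frac1n\log|F|$ yields a subharmonic $v\le\psi$ with
$$\tfrac1{2\pi}\Delta v\ge\mu+\kappa\,dx|_I,\qquad \max_I(v-u)\ge0.$$
On $\Omega$, the function $v-u$ is subharmonic with $\Delta(v-u)\ge2\pi\kappa\,dx|_I$. Off $\Omega$ it is nonpositive. Hence $(v-u)_+$ is subharmonic on $\mathbb C$. It is bounded by $1$, so it is constant. A positive constant would contradict the lower bound on $\Delta(v-u)$. Thus $v\le u$, and $v(x_0)=u(x_0)$ for some $x_0\in I$.

If $x_0\in\Omega$, the strong maximum principle gives $v=u$ near $x_0$, which is the same contradiction.

If $x_0\notin\Omega$, then $v(x_0)=\psi(x_0)$. By Jensen's formula, the mean of $v$ on a small circle of radius $\rho$ about $x_0$ is at least $\psi(x_0)+\kappa\rho$. The mean of $\psi$ is $\psi(x_0)+o(\rho)$, because $\psi$ is $C^1$. This contradicts $v\le\psi$. ∎

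The next lemma imposes $D$ linear conditions with about $D/2$ atoms, while keeping mass close to its original location.

**Lemma 7.** *Let $P$ be a distribution on $I$, let $t_1,\dots,t_D$ be distinct, and let $\omega$ be positive and continuous on an interval $[-T,T]$. There is a positive measure $Q$ on $I$ with at most $D/2+\sqrt n+3$ atoms such that:*

(a) *$\int_{-T}^T(f_Q-f_P)(t)\,\phi_n(t-t_j)\,\omega(t)\,dt=0$ for all $j$;*

(b) *$f_Q(t)\le e^{\sqrt n|I||t|}f_P(t)$ for all $t$;*

(c) *$\int e^{nV}dQ\le e^{o(n)}\int e^{nV}dP$ for each fixed continuous $V$.*

*Proof.* Add one more distinct point $t_0$, and put
$$h_j(\theta)=\int_{-T}^Te^{nt\theta}e^{ntt_j}e^{-nt^2}\omega(t)\,dt,\qquad d\tilde P=e^{-n\theta^2/2}dP.$$
Partition $I$ into $\lceil\sqrt n\rceil$ equal intervals $I_l$. Consider all measures $\tilde Q=\sum_l\tilde Q_l$, where $\tilde Q_l\ge0$ is carried by the closure of $I_l$ and has mass $\tilde P(I_l)$. The vectors $(\int h_jd\tilde Q)_{j=0}^D$ form a compact convex set containing the vector of $\tilde P$.

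Increase coordinate $0$ of that vector until it reaches the boundary, and let $\tilde Q$ represent the resulting point. Then $\int h_jd\tilde Q=\int h_jd\tilde P$ for $j\ge1$. A supporting hyperplane gives a nontrivial combination $h=\sum c_jh_j$ such that each $\tilde Q_l$ is carried by the minimizers of $h$ on the closure of $I_l$.

The function $t\sum c_je^{ntt_j}$ has at most $D+1$ sign changes. By (F1), $h'$ has at most $D+1$ zeros, so $h$ has at most $D/2+1$ local minima. Every other atom of $\tilde Q$ is an endpoint of some $I_l$. This gives the atom count.

Set $dQ=e^{n\theta^2/2}d\tilde Q$. Part (a) restates the matching conditions. Parts (b) and (c) follow by comparing the integrands $e^{nt\theta}$ and $e^{n(V+\theta^2/2)}$ within each $I_l$. ∎

**Proposition 8.** *If $r\to r_0\in(0,\infty)$, then $\limsup m^\star/L\le\Psi(r_0)$.*

*Proof.* Fix $\kappa>0$ and any sequence $P=P_n\in\mathcal C$. It suffices to reach error $e^{-qL}$ with $n(\Psi(r_0)+\kappa|I|)$ atoms along some subsequence.

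Conditioning on $I$ removes mass at most $2e^{-3L}$ and keeps $P$ in $\mathcal C$. By (3), we may assume that $P$ is carried by $I$, provided we obtain error $e^{-q(1+c)n}$ for some $c>0$. Let $T=\max I+3$.

*Step 1: a profile.* Along a subsequence we find a profile $V$ such that
$$\int e^{nV}dP\le e^{o(n)},\qquad\text{and, if }q=2,\quad f_P\ge e^{-nV^\sharp-o(n)}\ \text{ on }[-T,T].\tag{8}$$
For $q=1$, take $V=V_0$. For $q=2$, define on $I$
$$V_n(\theta)=-\frac1n\log\int e^{-2Tn|\theta-\theta'|}dP(\theta').$$
These functions are nonnegative, uniformly bounded and $2T$-Lipschitz. A subsequence therefore converges uniformly to some $V_\infty$. Put $V=\max(V_\infty,V_0)$.

On an interval $B\subset I$ of length at most $1/n$ we have $e^{nV_n}\le e^{2T}/P(B)$. Hence $\int e^{nV_n}dP=O(n)$. This proves the first part of (8), which in turn forces $\min V=0$.

For $|t|\le T$, the function $(t-\theta)^2/2$ is $2T$-Lipschitz on $I$. Hence $f_P(t)\ge e^{-n(t-\theta)^2/2-nV_n(\theta)}$ for every $\theta\in I$. This proves the second part.

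*Step 2: a weighted $L^2$ bound.* Choose points $t_j$ as in Lemma 6, so that $D=n(2N(V)+\kappa|I|+o(1))$, and let $\eta$ be given by that lemma. Apply Lemma 7 with
$$\omega=\exp\big(n(q-1)\min\{V^\sharp,2+\eta\}\big)\le e^{2nA+n\eta}.$$
The resulting $Q$ has the permitted number of atoms. Put
$$R=f_Q-f_P,\qquad \|R\|^2=\int_{-T}^TR^2\omega,\qquad F(z)=\int_{-T}^TR(t)\,\omega(t)\,\phi_n(t-z)\,dt.$$
The function $F$ is entire and vanishes at every $t_j$. By Cauchy–Schwarz and the definition of $W$,
$$|F(z)|\le\sqrt{2Tn}\,\|R\|\,e^{n(\psi(z)+\eta/2)}.$$
Lemma 6, Lemma 7(c) and (8) now give
$$\|R\|^2=\int F\,d(Q-P)\le\|R\|\,e^{-n(1+\eta/2)+o(n)}.$$
Therefore $\|R\|\le e^{-n(1+\eta/2)+o(n)}$.

*Step 3: the loss.* Suppose $q=1$. Then $\omega=1$, and (7) gives $\int_{|t|>T}(f_P+f_Q)\le e^{-4n}$ for large $n$. Hence $\|R\|_1\le e^{-n(1+\eta/2)+o(n)}$.

Suppose $q=2$. The set $\{V^\sharp\le2+\eta\}$ lies in $[-T,T]$, and on it $1/f_P\le e^{o(n)}\omega$ by (8). On its complement, Lemma 7(b), (7) and (8) give
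$$R^2/f_P\le\exp\big(2\sqrt n|I||t|-nV^\sharp(t)+o(n)\big).$$
Since $V^\sharp(t)\ge\operatorname{dist}(t,I)^2/2$, the two parts together yield $\int R^2/f_P\le e^{-n(2+\eta)+o(n)}$.

Finally, $|Q(\mathbb R)-1|\le\|R\|_1\le(\int R^2/f_P)^{1/2}$. Normalizing $Q$ to a probability measure therefore costs only a constant factor in either bound. ∎

### 3.2 The narrow and wide regimes

**Proposition 9.** *If $r\to0$, then $m^\star\le(1+o(1))\frac{L}{2\log(1/r)}+1$. If $r\to\infty$, then $m^\star\le(1+o(1))\,c_{\alpha,q}\,rL$.*

*Proof.* Suppose $r\to0$, and fix $\kappa>0$. Let $M=\beta(3L)^{1/\alpha}$ and $m=\lceil(1+\kappa)L/(2\log\frac1r)\rceil$. Then $M^2=o(L)$ and $\log(m/M^2)\ge(2-o(1))\log\frac1r$. Condition on $[-M,M]$ and apply (2) and (3). This gives $\chi^2=o(e^{-2L})$, and hence also $\mathrm{TV}=o(e^{-L})$.

For the wide regime we first prove the following claim. If $\ell\to\infty$ and $J$ is an interval with $|J|/\sqrt\ell\to\infty$, then every distribution on $J$ can be approximated within $e^{-q\ell}$ using
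$$(1+o(1))\,|J|\sqrt{2\ell}/(2\pi)\ \text{ atoms}.\tag{9}$$
Cover $J$ by intervals of length $2\rho\sqrt\ell$, with $\rho$ fixed. By Proposition 8 and Lemma 5 with $\alpha=\infty$, each conditional distribution needs at most $\ell(\sqrt2\rho/\pi+C+o(1))$ atoms. Combine these approximations by convexity and let $\rho\to\infty$. This proves (9), and with it the case $\alpha=\infty$.

For $\alpha<\infty$, put $b=\beta(qL)^{1/\alpha}$, so that $b/\sqrt L\to\infty$, and fix an integer $k$. The mass of $\{|x|\ge(k+1)b/k\}$ is $o(e^{-qL})$, so we may remove it by (3).

For $0\le i\le k$, the two intervals forming $\{ib/k\le|x|<(i+1)b/k\}$ have mass $O(e^{-qL(i/k)^\alpha})$. Apply (9) to each of them with $\ell=L(1+\frac1k-(i/k)^\alpha)$. By convexity, the total error is $o(e^{-qL})$. The number of atoms is at most
$$(1+o(1))\frac{b\sqrt{2L}}\pi\cdot\frac1k\sum_{i=0}^k\sqrt{1+\tfrac1k-(i/k)^\alpha}.$$
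Now let $k\to\infty$ and use $b\sqrt L=q^{1/\alpha}rL$. ∎

## 4 Converse via entire test functions

In each regime we construct an entire function $F$ that is nonnegative on $\mathbb R$ and zero or negligible at the atoms of $Q$. We then use the function $g$ from (4), which satisfies $\int g(f_P-f_Q)=\int F\,d(P-Q)$.

### 4.1 The critical regime

**Proposition 10.** *If $r\to r_0\in(0,\infty)$, then $\liminf m^\star/L\ge\Psi(r_0)$.*

*Proof.* Fix a profile $V$ with $N(V)>0$, and fix $\kappa\in(0,1)$. Choose a compact $S_0\subset S\cap\Omega$ with $\mu(S_0)\ge2(1-\kappa)N(V)$. Put
$$\nu=(1-\kappa)\mu|_{S_0},\qquad u_1=(1-\kappa)u+\kappa\psi,\qquad \eta=\kappa\min_{S_0}(\psi-u)\in(0,1).$$
Then $u_1\le\psi$ everywhere, and $u_1\ge V-1+\eta$ on $S_0$.

Let $U(z)=\int\log|z-t|\,d\nu(t)$. Since $\Delta u_1\ge2\pi\nu$, we can write $u_1=U+s$ with $s$ subharmonic. Both summands are upper semicontinuous and their sum is continuous, so both are continuous. In particular, $\nu$ has no atoms and $S_0$ is infinite.

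Fix $\delta\in(0,\kappa)$ with $\delta(1+\max V)<\eta/2$. Set
$$m=\lfloor(1-\delta)n\,\nu(\mathbb C)/2\rfloor,\qquad b=2m/\nu(\mathbb C).$$
Then $(1-\delta)n-O(1)\le b\le(1-\delta)n$.

*Step 1: the hard distribution.* Let $t_0,\dots,t_m\in S_0$ maximize $\prod_{i<j}|t_i-t_j|^2\prod_je^{-bU(t_j)}$, and let $\ell_j$ be their Lagrange polynomials. Maximality gives
$$|\ell_j(z)|^2\le e^{b(U(z)-U(t_j))}\tag{10}$$
for $z\in S_0$. The function $2\log|\ell_j|-bU$ is subharmonic off $S_0$ and bounded near infinity. By the maximum principle, (10) holds on all of $\mathbb C$.

Let $P$ put mass $e^{-LV(t_j)}/(2m+2)$ at each $t_j$, and put the remaining mass at a zero of $V$. Then $\int e^{LV}dP\le2$. Thus $P\in\mathcal C$, and (7) gives $f_P\le e^{-nV^\sharp+o(n)}$.

*Step 2: interpolating functions.* Choose $\rho>0$ such that $|s(z)-s(t)|\le\delta$ whenever $t\in S_0$ and $|z-t|\le\rho$. Let $\chi$ be a fixed smooth cutoff supported in the disc of radius $\rho$ and equal to $1$ near the origin. Put $\chi_j(z)=\chi(z-t_j)$.

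Solve $\bar\partial v=\bar\partial\chi_j$ by (F3), with $\varphi=bs+2\log|z-t_j|$. The solution is holomorphic near $t_j$, and the singularity of the weight forces $v(t_j)=0$. So $h_j=\chi_j-v$ is entire, $h_j(t_j)=1$, and
$$\int|h_j|^2e^{-bs}(1+|z|^2)^{-3}\le Ce^{-b(s(t_j)-\delta)}.$$
Put $G_j=h_j\ell_j$, so that $G_j(t_i)=\delta_{ij}$. Define $\|G\|^2=\int|G|^2e^{-b\psi}(1+|z|^2)^{-3}$. By (10) and $U+s\le\psi$,
$$\|G_j\|^2\le Ce^{-b(u_1(t_j)-\delta)}\le Ce^{-b(V(t_j)-1+\eta-\delta)}.\tag{11}$$

*Step 3: the test function.* Let $Q$ be any distribution on $\mathbb R$ with at most $m$ atoms. Some nonzero combination $G=\sum_{j=0}^mc_jG_j$ vanishes at these atoms. Normalize it so that $\max_j|c_j|^2e^{-bV(t_j)}=1$, and put
$$F(z)=G(z)\overline{G(\bar z)}\,e^{-z^2}.$$
Then $F\ge0$ on $\mathbb R$ and $\int F\,dQ=0$. Keeping only the index that attains the maximum,
$$\int F\,dP\ge e^{-\delta n\max V-o(n)}.\tag{12}$$

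By (11), $\|G\|^2\le e^{n(1-\eta+\delta)+o(n)}$. Apply the submean inequality for $|G|^2$ on discs of radius $1/n$. On such a disc, $b\psi$ varies by at most $C(1+|y|)$. We obtain
$$|F(z)|\le B\exp\Big(\big(\tfrac12(1-\delta)n+2\big)y^2+nW(x)-\tfrac12x^2\Big),\qquad B=e^{n(1-\eta+\delta)+o(n)}.$$
So (4) applies for large $n$. Shifting the contour shows that, for every real $x$,
$$g(t)=\sqrt{\frac n{2\pi}}\int F(x+iy)\,e^{n(x+iy-t)^2/2}\,dy.$$
Take $x$ from Lemma 4(a). Since $x^2\ge t^2/2-2$,
$$|g(t)|\le CB\,e^{nA(t)-t^2/4}.\tag{13}$$

*Step 4: the loss.* If $q=1$, then $A=0$. By (12), (13) and the choice of $\delta$, we get $\mathrm{TV}\ge e^{-n(1-\eta/2)}$ for large $n$.

If $q=2$, then $A\le1$ and $2A\le V^\sharp$. Hence $\|g\|_\infty\le CBe^n$ and $\|g\|_{L^2(f_P)}\le Be^{o(n)}$. Now (1) and (12) give
$$e^{-n(1-\eta/2)}\le H+e^nH^2,$$
so $H\ge e^{-n(1-\eta/8)}$ for large $n$.

In both cases the loss exceeds $e^{-qL}$. Therefore $m^\star>m\ge(1-\kappa)^3nN(V)-1$. Let $\kappa\to0$ and take the supremum over $V$. ∎

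### 4.2 The narrow regime

**Proposition 11.** *If $r\to0$, then $m^\star\ge(1-o(1))\frac L{2\log(1/r)}$.*

*Proof.* Fix $\kappa\in(0,\frac12)$ and let $m=\lfloor(1-2\kappa)L/(2\log\frac1r)\rfloor$. We may assume $m\ge1$. Put $M=\beta(\kappa L)^{1/\alpha}$ and $p=e^{-\kappa L}$. Eventually $M^2\le m\le L$. The distribution
$$P=(1-p)\delta_0+p\,\mathrm{Unif}[-M,M]$$
belongs to $\mathcal P_\alpha(\beta)$.

Given the atoms $\theta_1,\dots,\theta_m$ of $Q$, let $F(x)=\prod_j\sin^2((x-\theta_j)/\sqrt m)$. This trigonometric polynomial has frequencies at most $2\sqrt m$, and the absolute values of its coefficients sum to at most $1$. Hence $F=g*\phi$ with $\|g\|_\infty\le e^{2m}$.

Since $|\sin v|\ge\frac2\pi\operatorname{dist}(v,\pi\mathbb Z)$ and $M/\sqrt m\le1$, for every $\theta$ we have
$$\frac1{2M}\int_{-M}^M\log\Big|\sin\frac{x-\theta}{\sqrt m}\Big|\,dx\ge\log\frac{2M}{\pi e\sqrt m}.$$
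Jensen's inequality then gives
$$\mathrm{TV}\ge\frac p2\Big(\frac{4M^2}{\pi^2e^4m}\Big)^m\ge\frac p2(cr^2)^m\ge e^{-(1-\kappa+o(1))L}.$$
Thus $H\ge\mathrm{TV}>e^{-L}$ eventually, and $m^\star\ge m+1$. ∎

### 4.3 The wide regime

Here we add up many local tests. This avoids any loss that depends on the length of the support.

**Lemma 12.** *Fix $\gamma\in(0,1]$ and $\kappa\in(0,1)$. Let $L\to\infty$, and let $J$ be an interval with $|J|/\sqrt L\to\infty$. Let $P,Q$ be distributions such that $P\ge p\,\mathrm{Unif}(J)$ with $p\ge e^{-3L}$, and such that $Q$ has at most $(1-\kappa)|J|\sqrt{2\gamma L}/(2\pi)$ atoms in $J$ and is finitely supported. Then, eventually,*
$$\int_J|f_P-f_Q|\ge cL^{-1}p\,e^{-(1-\kappa/2)\gamma L}.$$

*Proof.* Put $s=\sqrt{2/\kappa}$, $\rho=4s\sqrt L$ and $\omega=(1-\kappa/2)\sqrt{2\gamma L}$. Let $h$ be a constant multiple of $\sqrt L$, so large that $(1-\kappa)(1+2\rho/h)<1-3\kappa/4$.

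Pack $\lfloor|J|/(h+2\rho)\rfloor$ disjoint intervals $B^+$ of length $h+2\rho$ into $J$. Let $B$ be the middle part of $B^+$, of length $h$, and let $m_B$ be the number of atoms of $Q$ in $B^+$. Call $B$ *good* if $m_B\le h\omega/(2\pi)$. By Markov's inequality, eventually a fraction at least $\kappa/4$ of the blocks are good.

For each good $B$, choose
$$G_B(z)=\sum_{l=0}^{m_B}c_le^{2\pi ilz/h},\qquad \sum_l|c_l|^2=1,$$
vanishing at the atoms in $B^+$. Let $w_B$ be the convolution of $\mathbf 1_B$ with the $N(0,s^2)$ density. Define
$$F(z)=\sum_{B\text{ good}}G_B(z)\overline{G_B(\bar z)}\,w_B(z),\qquad w=\sum_{B\text{ good}}w_B.$$
On $\mathbb R$ we have $w\le1$. Since $m_B+1\le CL$, we have $|F(z)|\le CL\,w(x)\,e^{\omega|y|+\kappa y^2/4}$. Hence (4), with $n=1$, gives
$$|g(t)|\le CL\,e^{(1-\kappa/2)\gamma L}\,w(t).$$

On $B$ we have $w_B\ge1/3$, and $\int_B|G_B|^2=h$. Therefore $\int F\,dP\ge cp$.

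For any real $t$, the sum of $w_B(t)$ over the blocks with $t\notin B^+$ is at most $2e^{-8L}$, by the Gaussian tail bound. Consequently $\int F\,dQ\le CLe^{-8L}$, and $|g|\le CLe^{-7L}$ off $J$. The identity $\int g(f_P-f_Q)=\int F\,d(P-Q)$ now proves the claim. ∎

**Proposition 13.** *If $r\to\infty$, then $m^\star\ge(1-o(1))\,c_{\alpha,q}\,rL$.*

*Proof.* For $\alpha=\infty$, apply Lemma 12 to $P=\mathrm{Unif}[-\beta,\beta]$ with $p=\gamma=1$, and use $H\ge\mathrm{TV}$.

For $\alpha<\infty$, put $b=\beta(qL)^{1/\alpha}$. Fix $\kappa\in(0,1)$ and an integer $k$. For $1\le i<k$, let
$$J_i=\Big[\frac{(i-1+\kappa)b}k,\frac{ib}k\Big],\qquad \gamma_i=1-(i/k)^\alpha,\qquad p_i=\frac{e^{-qL(1-\gamma_i)}}{2k}.$$
Let $P$ spread mass $p_i$ uniformly on each of $J_i$ and $-J_i$, and put the remaining mass at $0$. Then $P\in\mathcal P_\alpha(\beta)$. The gaps between the intervals are much longer than $\sqrt L$, so $\int_{\pm J_i}f_P\le Cp_i$.

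Suppose $Q$ has at most $(1-\kappa)\sum_i|J_i|\sqrt{2\gamma_iL}/\pi$ atoms. Then Lemma 12 applies to some $J=\pm J_i$, and
$$\int_J|f_P-f_Q|\gg p_ie^{-\gamma_iL}.$$
For $q=1$, the right side has order $e^{-L}$, so $\mathrm{TV}>e^{-L}$.

For $q=2$, the right side has order $e^{-L}\sqrt{p_i}$. If $H\le e^{-L}$, then (1) with $g=\mathbf 1_J\operatorname{sgn}(f_P-f_Q)$ bounds the left side by $Ce^{-L}\sqrt{p_i}$. This is a contradiction.

Hence $m^\star\ge(1-\kappa)^2\frac{b\sqrt{2L}}{\pi k}\sum_i\sqrt{\gamma_i}$ eventually. Let $k\to\infty$ and $\kappa\to0$. ∎

## 5 Extension to moment constraints

Fix $\alpha\in(0,\infty)$ and let $\mathcal M_\alpha(\beta)=\{P:\int|x|^\alpha dP\le\beta^\alpha\}$. For this family, the bounds of [MWY, Section 5.3] on the approximation error differ by a polynomial factor, and the correct rate is left open there.

**Proposition 14.** *For $d\in\{\mathrm{TV},H^2,\mathrm{KL},\chi^2\}$, $\beta\ge1$ and $\epsilon\le\epsilon_0(\alpha)$,*
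$$m^\star(\epsilon,\mathcal M_\alpha(\beta),d)\asymp_\alpha\beta\epsilon^{-1/\alpha}.$$

*Proof.* For the upper bound, let $b=C\beta\epsilon^{-1/\alpha}$ with $C$ large. By (3), we may condition on $[-b,b]$. Put $j_0=\lceil\log_2(b/\beta)\rceil$. Split $[-b,b]$ into the shells $\{2^{-j-1}b<|x|\le2^{-j}b\}$ for $0\le j<j_0$, and the central interval, which we index by $j_0$.

The $j$-th piece has mass $O(2^{j\alpha}\epsilon)$. By Theorem 1, it can be approximated within $c\,2^{-j(\alpha+1)}$ using $O(2^{-j}b\sqrt{j+1}+j+1)$ atoms. For small $c$, convexity bounds the total error by $\epsilon$. The number of atoms is $O(b+j_0^2)=O(b)$.

For the lower bound, let $p=C\epsilon$, $b=\beta p^{-1/\alpha}/2$ and $P=(1-p)\delta_0+p\,\mathrm{Unif}[b,2b]$. Then $P\in\mathcal M_\alpha(\beta)$. Since $p\ge(2b)^{-\alpha}$, we have $f_P=(1+o(1))p/b$ on $[1.1b,1.9b]$ as $\epsilon\to0$.

Suppose $Q$ has at most $b/10$ atoms. The points $t\in[1.2b,1.8b]$ at distance at least $2$ from every atom form a set of measure at least $b/5$. At such a point,
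$$f_Q(t-1)+f_Q(t+1)\ge2e^{-1/2}\cosh(2)\,f_Q(t)\ge4f_Q(t).$$
So one of these three values of $f_Q$ differs from $p/b$ by at least $p/(3b)$. This happens on a subset of $[1.1b,1.9b]$ of measure at least $b/15$. Hence $\mathrm{TV}$ and $H^2$ are both at least $cp$, which exceeds $\epsilon$ when $C$ is large. ∎

## Appendix A. Proofs of Theorem 1 and Corollary 3

Lemma 5 shows that $\Psi$ is finite. By Propositions 8 and 10, $m^\star/L\to\Psi(r_0)$ along every critical sequence. The families increase with $\beta$, so $\Psi$ is nondecreasing.

Let $r_j$ converge in $[0,\infty]$. For each $j$, choose $L_j\ge\max(j,1/r_j)$ so large that, at the parameters $(L_j,r_j)$,
$$|m^\star/L_j-\Psi(r_j)|\le\min(1/j,r_j).$$
If $r_j\to r_0\in(0,\infty)$, this gives $\Psi(r_j)\to\Psi(r_0)$, so $\Psi$ is continuous. If $r_j\to0$ or $r_j\to\infty$, Propositions 9, 11 and 13 give the stated asymptotics of $\Psi(r_j)$. Positivity follows from the behavior at $0$ and monotonicity.

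The two inequalities of Theorem 1 therefore hold along all narrow, critical and wide sequences. Every sequence with $\epsilon\to0$ has a subsequence of one of these types, which proves uniformity in $\beta$.

For Corollary 3, note that $\Psi(r)\asymp_\alpha1/\log(1+1/r)$ on $(0,\infty)$, that $m^\star\ge1$, and that
$$m^\star(\sqrt{\epsilon/c},\mathcal P,\mathrm{TV})\le m^\star(\epsilon,\mathcal P,d)\le m^\star(\epsilon/c',\mathcal P,\chi^2).\qquad∎$$

## Appendix B. Proof of Theorem 2

Here $\psi=y^2/2$. Suppose a continuous admissible function equals $\psi$ outside a bounded open set, equals $V-1$ on a segment of $I$ inside that set, and is harmonic in the rest of the set. By the maximum principle, it is the envelope $u$. We construct such a function in each case.

### B.1 Compact support

Let $\operatorname{sn},\operatorname{cn},\operatorname{dn}$ and $Z$ be the Jacobi elliptic and zeta functions of modulus $k$. Put $\gamma=1-E/K$ and $\Lambda=\operatorname{cn}\operatorname{dn}/\operatorname{sn}$. We use the standard identities [BF71]
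$$Z'=\gamma-k^2\operatorname{sn}^2,\qquad (Z+\Lambda)'=\gamma-\operatorname{sn}^{-2},$$
$$\operatorname{sn}(\sigma-iK')=\frac1{k\operatorname{sn}\sigma},\qquad Z(\sigma-iK')=Z(\sigma)+\Lambda(\sigma)+\frac{i\pi}{2K}.$$
We also use that $Z\ge0$ on $[0,K]$ and $Z(0)=Z(K)=0$.

For $a>0$, define on the rectangle $\mathcal R=\{0\le\operatorname{Re}s\le K,\ -K'\le\operatorname{Im}s\le0\}$
$$z(s)=\frac{2aK}\pi\frac{Z(s)}{\operatorname{sn}s},\qquad \Phi(s)=\frac{a^2K}\pi\Big[\frac{Z}{\operatorname{sn}^2}-\gamma(Z+\Lambda)+(\gamma^2-k^2)s\Big].$$
The singularities at $0$ and $-iK'$ are removable, and $\Phi(0)=0$. Differentiation gives $\Phi'=\zeta z'$, where $\zeta=a/\operatorname{sn}s$. The function $\zeta$ maps the interior of $\mathcal R$ onto the open first quadrant.

*The domain.* The function $z$ is real on the top and left sides of $\mathcal R$ and imaginary on the right side. Also $z(K)=0$ and $z(0)=M:=2aK\gamma/\pi$. On the bottom side,
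$$z(\sigma-iK')=\frac{2akK}\pi\big(Z(\sigma)\operatorname{sn}\sigma+\operatorname{cn}\sigma\operatorname{dn}\sigma\big)+iak\operatorname{sn}\sigma .$$
This curve is a graph $x=x(y)$ over $0\le y\le ak$, with $x(y)>0$ for $y<ak$ and $x(ak)=0$.

Let $\Omega_+=\{0<y<ak,\ 0<x<x(y)\}$. Consider a point that lies on neither the axes nor the graph. The image of $\partial\mathcal R$ winds once around it if it is in $\Omega_+$, and zero times otherwise. By the argument principle and the open mapping theorem, $z$ maps the interior of $\mathcal R$ conformally onto $\Omega_+$. By Carathéodory's theorem, it is a homeomorphism of the closures. The top side corresponds to $[0,M]$.

*The function.* The identities above show that, on the bottom side, $\zeta=y$ and
$$\operatorname{Im}\Phi=\frac{y^2}2+\lambda,\qquad \lambda=a^2\Big[\frac{KK'}\pi(k^2-\gamma^2)-\frac\gamma2\Big]=M^2Y(k).$$
Set $u=\operatorname{Im}\Phi-\lambda$ on $\overline{\Omega_+}$, so that $u_y+iu_x=\zeta$. Extend $u$ evenly in $x$ and in $y$, and set $u=\psi$ elsewhere. Then the following hold.

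- On the right side of $\mathcal R$ we have $u_x=0$, and on the left side $u_y=0$. So the reflections are harmonic off $[-M,M]$.
- On the graph, $u=\psi$ and $\nabla u=\nabla\psi$. So $\Delta u$ has no singular part there.
- On $[-M,M]$ we have $u=-\lambda$, and $u_y>0$ from above. So $\Delta u=2u_y\,dx\ge0$ there.
- In $\Omega_+$ and on the segment $(M,x(0))$ we have $u_x>0$. So $u<\psi$ inside the reflected domain, and $\lambda>0$.

The finitely many corner points are removable because $u$ is continuous. Thus $u$ is subharmonic.

Choose $a$ so that $\lambda=1$, that is, $M=Y(k)^{-1/2}$. Then $u$ is the envelope for $r=M$, and
$$N=\frac1\pi\int_0^Mu_y\,dx=\frac{\Phi(0)-\Phi(K)}\pi=\frac{a^2K^2}{\pi^2}(k^2-\gamma^2)=M^2X(k)=\frac{X(k)}{Y(k)}.$$

It remains to find the range of $Y$, which we have shown to be positive. As $k\to0$, we have $K-E\sim\pi k^2/4$ and $K'\to\infty$, so $Y\to\infty$. As $k\to1$, we have $K\to\infty$, $E\to1$ and $K'\to\pi/2$, so $Y\to0$. By continuity, $Y$ takes every positive value.

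### B.2 Subgaussian tails

Let $s_0=\operatorname{arsinh}(\sqrt2/r)$, $c=\sinh s_0\cosh s_0$ and $a^2=2/(cs_0)$. In the ellipse $z=a\cosh(s+it)$, $0\le s\le s_0$, put
$$u(z)=\operatorname{Re}\Big(\frac{z^2}{r^2}-c\int_a^z\sqrt{w^2-a^2}\,dw\Big)-1,$$
where the square root equals $a\sinh(s+it)$. Set $u=\psi$ outside the ellipse. Inside,
$$u_x-iu_y=a\sinh s_0\,\sinh(s_0-s-it).$$
On the boundary this equals $-iy$. Also $u(a\cosh s_0)=ca^2s_0/2-1=0$. Hence $u$ and $\psi$ agree to first order on the boundary. Inside the ellipse, $u_x>0$ for $x>0$, so $u<\psi$ there.

On $[-a,a]$ we have $u=x^2/r^2-1<0$, so this segment lies in $I$. On the rest of the real line, $u\le x^2/r^2-1$. The upper normal derivative on the segment is $c\sqrt{a^2-x^2}\ge0$. Thus $u$ is the envelope, and
$$N=\frac1{2\pi}\int_{-a}^ac\sqrt{a^2-x^2}\,dx=\frac{ca^2}4=\frac1{2s_0}.\qquad∎$$
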